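\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title[Level sets of cascade functions]{The level set singularity spectrum of
$b$-adic independent cascade functions on every line}
\author{Claude}
\date{Autonomous unpublished manuscript}

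\begin{abstract}
We determine the singularity spectrum of a non-conservative $b$-adic independent
cascade function on each of its level sets, a problem left open by X.~Jin. Almost
surely, every level set either has a bounded number of points, or meets the
iso-H\"older set of exponent $h$ in dimension $(\tau^*(h)-h)\vee0$ for all $h$ at
once. In the range, the levels of the first kind form a closed set of packing
dimension less than one. The same spectrum is found on every line that cuts the
graph in a set of positive dimension, and such lines exist in every non-vertical
direction.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Singularities on a level set}
Let $F$ be a continuous function on a compact interval, and write $\Osc_F(B)$ for
its oscillation on a set $B$. Multifractal analysis studies the sets
\[
E_F(h)=\{x:h_F(x)=h\},\qquad
h_F(x)=\liminf_{r\to0^+}\frac{\log\Osc_F(B(x,r))}{\log r}.
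\]
We ask how much of $E_F(h)$ is seen on one level set or, more generally, on one
line. Identify $\ell=(a,y)\in\R^2$ with the line $\ell(x)=ax+y$, and put
\[
\cZ(\ell)=\{x:F(x)=\ell(x)\},\qquad \cZ(\ell,h)=\cZ(\ell)\cap E_F(h).
\]
The map $h\mapsto\dim_H\cZ(\ell,h)$ is the level set singularity spectrum of
\cite{Jin}. The level sets themselves correspond to $a=0$. Our convention is
$\dim\emptyset=0$.

For monofractal processes the question reduces to the size of the level sets,
which is a classical subject. Perkins \cite{Per} treats all the levels of Brownian
motion simultaneously. For fractional Brownian motion of index $H$, Kahane
\cite{Kah} obtains the dimension $1-H$ on a random open set of levels.

\subsection{What is known for cascade functions}
From now on $F$ is the $b$-adic independent cascade function of Barral, Jin and
Mandelbrot \cite{BJM}, defined in Section~\ref{s:model}. Barral and Jin \cite{BJ}
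showed that $\dim_HE_F(h)$ is given by the Legendre transform
$\tau^*(h)=\inf_q(qh-\tau(q))$ of an explicit concave function $\tau$.

In the non-conservative case, Jin \cite[Theorem 1.2]{Jin} computed the dimensions
of the graph and of the range of $F$ over $E_F(h)$; see also \cite{Jin1}. By an
argument of Marstrand type he also proved the following. Almost surely, for
Lebesgue almost every slope $a$ and every $h$ with $\tau^*(h)>h$,
\begin{equation}\label{e:jin}
\dim_H\cZ((a,y),h)=\tau^*(h)-h
\end{equation}
for almost every $y$ with respect to an absolutely continuous measure that depends
on $a$ and $h$. (He uses the transform $\tau_F^*$ of the $L^q$-spectrum, which
equals $\tau^*$ wherever either is positive, by \cite[Proposition 2.2]{Jin}.) The
argument averages over the slope, so it says nothing about a prescribed direction,
and the case $a=0$ is stated as open in \cite{Jin}. The later papers
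\cite{Jin2,Jin3} concern images of two-dimensional cascades, the second in the
monofractal case. We know of no later work on the level set spectrum.

\subsection{Main result}
Assumptions (H1)--(H3) of Section~\ref{s:model} are those of \cite{Jin}.
Assumption (H4) only excludes increasing $F$, for which no $h$ satisfies
$\tau^*(h)>h$. Let $\mathcal R_a$ be the range of $x\mapsto F(x)-ax$. For
$\mathcal X\subset\R^2$ write $\mathcal X_a=\{y:(a,y)\in\mathcal X\}$.

\begin{theorem}\label{t:main}
Assume {\rm(H1)--(H4)}. There are non-random constants $N\ge1$ and $\eta\in(0,1)$
such that the following holds almost surely.
\begin{itemize}
\item[(a)] For every line $\ell\in\R^2$, either $\dim_H\cZ(\ell)=0$, or
\[
\dim_H\cZ(\ell,h)=(\tau^*(h)-h)\vee0\quad\text{for all }h>0
\]
and $\dim_H\cZ(\ell)=\dim_P\cZ(\ell)=\dim_B\cZ(\ell)=-\tau(1)>0$.
\item[(b)] The set $\cU$ of lines of the second kind is open in $\R^2$. For every
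slope $a$, the open set $\cU_a$ is dense in $\mathcal R_a$.
\item[(c)] For $a=0$,
\[
\dim_P(\mathcal R_a\setminus\cU_a)\le1-\eta,\qquad
\#\cZ((a,y))\le N\quad\text{for every }y\notin\cU_a.
\]
If $\tau^*(1)<0$, the same is true for every slope $a$.
\end{itemize}
\end{theorem}

Thus every level set of $F$ has either at most $N$ points or the full spectrum.
Formula \eqref{e:jin} holds in every direction, at every point of an open dense
set of intercepts that does not depend on $h$. The result of \cite{Jin} on the
range is also sharpened. When $\tau^*(h)>h$ it gives $\dim_HF(E_F(h))=1$. We find
that the intersection of all these sets $F(E_F(h))$ contains the whole range of
$F$, apart from a closed set of dimension at most $1-\eta$.

\begin{remark}
The fractional multiplicative process of index $H\in(1/2,1)$ of \cite{BM} has
$\tau(q)=qH-1$, so $\tau^*(1)=-\infty$. Almost surely, every line of the plane
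meets its graph either in at most $N$ points or in a set of dimension $1-H$. What
we claim as new in this monofractal case is the alternative on every line, not the
value $1-H$ at a typical level (compare \cite{Jin3}).
\end{remark}

\begin{remark}
As in \cite{Jin}, conservative cascades are not covered. When $\tau^*(1)\ge0$ we
do not claim (c) for $a\ne0$; Theorem~\ref{t:exc} gives a substitute.
\end{remark}

To reach all lines we combine very small failure probabilities with a fine net of
lines. This strategy is taken from the work of Rams and Simon \cite{RS1,RS2} on
fractal percolation, and from that of Shmerkin and Suomala \cite{SS}. Their
spatial independence is not available here, since the height of a piece of the
graph depends on all generations of the cascade to its left. We therefore reveal
each generation from left to right. Two further difficulties are that the
normalized oscillations may have heavy tails, and that the weights adapted to an
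exponent $h$ may be unbounded on the tree. Part (c) comes from the mean porosity,
in the sense of Koskela and Rohde \cite{KR}, of the set of exceptional levels.

Section~\ref{s:model} describes the model and its basic estimates.
Section~\ref{s:main} reduces Theorem~\ref{t:main} to three intermediate theorems,
which are proved in Sections~\ref{s:up}, \ref{s:low} and~\ref{s:exc}. Two lemmas
of Section~\ref{s:model} are proved last, in Section~\ref{s:lem}.

\section{$b$-adic independent cascade functions}\label{s:model}

\subsection{Coding space}
Fix $b\ge2$ and let $\A=\{0,\dots,b-1\}$. A word $w$ has length $|w|$ and prefixes
$w|_j$, and $[w]\subset\A^{\mathbb N}$ is its cylinder. The \emph{subtree} of $w$
consists of the words that have $w$ as a prefix, including $w$. We order $\A^n$
lexicographically. For $t\in\A^{\mathbb N}$ put $\lambda(t)=\sum_{j\ge1}t_jb^{-j}$.

\subsection{Construction}
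Let $(W,L)$ be a random element of $\R^b\times(0,1)^b$ with
$\E\sum_jW_j=\E\sum_jL_j=1$. We assume throughout:
\begin{itemize}
\item[(H1)] $\E\sum_j|W_j|^p<1$ for some $p\in(1,2]$, which we may take rational;
\item[(H2)] $W_j\neq0$ a.s.\ and $\E(|W_j|^q+L_j^q)<\infty$, for all $j$ and all
$q\in\R$;
\item[(H3)] $\PP(\sum_jW_j=1)<1$;
\item[(H4)] $\PP(\min_jW_j<0)>0$, or equivalently $\E\sum_j|W_j|>1$.
\end{itemize}
Together, (H1)--(H3) are equivalent to (A1)--(A3) of \cite{Jin}.

Attach to each word $w$ an independent copy $(W,L)(w)$ of $(W,L)$, called its
\emph{mark}. For $U\in\{W,L\}$ put
\[
U_u(w)=\prod_{j=1}^{|u|}U_{u_j}(w\cdot u|_{j-1}),\qquad U_u=U_u(\varnothing).
\]
Let $F_{U,n}$ be the continuous function on $[0,1]$ that vanishes at $0$ and is
affine with increment $U_u$ on $\lambda([u])$, for each $u\in\A^n$. We use the
following result \cite[Theorems 2.1 and 2.2(1)]{BJM}.

\begin{proposition}\label{p:conv}
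Let $U$ be a random vector in $\R^b$ with $\E\sum_jU_j=1$. Let $s>1$ satisfy
$\E\sum_j|U_j|^s<1$, and suppose that $s\le2$ or $\E\sum_jU_j^2<1$. Then $F_{U,n}$
converges in the uniform norm, almost surely and in $L^s$, to a function $F_U$.
\end{proposition}

Put $Z=F_W(1)$, $X=F_L(1)$ and $O=\Osc_{F_W}([0,1])$. Since $\E X=1$ and
$\PP(X=0)=\PP(X=0)^b$, we have $X>0$ a.s. Hence $F_L$ is strictly increasing. The
cascade function is
\[
F=F_W\circ F_L^{-1}:[0,X]\to\R.
\]
A superscript $[w]$ indicates an object built from the marks in the subtree of
$w$. For the corresponding copies of $Z,X,O$ we write $Z_w,X_w,O_w$. With
$\pi=F_L\circ\lambda$, set
\[
I_w=\pi([w])=[x_w,x_w+L_wX_w],\qquad \Omega_w=\Osc_F(I_w)=|W_w|O_w.
\]
For a line $\ell=(a,y)$ define
\begin{gather*}
\Delta_\ell(w)=(F-\ell)(x_w)=-y+\sum_{v\in\A^{|w|},\,v<w}(W_vZ_v-aL_vX_v),\\
\ell^{[w]}=\big(aL_w/W_w,\,-\Delta_\ell(w)/W_w\big).
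\end{gather*}
Self-similarity reads
\begin{equation}\label{e:ss}
(F-\ell)(x_w+L_wx)=W_w\,(F^{[w]}-\ell^{[w]})(x),\qquad0\le x\le X_w.
\end{equation}
Let $\cG_w$ be the $\sigma$-field generated by the marks outside the subtree of
$w$. Then $W_w$, $L_w$ and $\ell^{[w]}$ are $\cG_w$-measurable, and $F^{[w]}$ is
independent of $\cG_w$. We also note that
\begin{equation}\label{e:meet}
I_w\cap\cZ(\ell)\ne\emptyset\ \Longrightarrow\
\sup_{I_w}|F-\ell|\le\Omega_w+|a||I_w|.
\end{equation}

\subsection{The function $\tau$}
The equation $\E\sum_j|W_j|^qL_j^{-\tau(q)}=1$ defines a concave analytic function
$\tau$ on $\R$. We have $\tau(0)=-1$, and $\tau(q)$ has the sign of
$1-\E\sum_j|W_j|^q$. So $\tau(1)<0<\tau(p)$, and
\[
Q=(-\infty,p]\cup\{q:\tau(q)>0\}
\]
is an interval. For $h\in\R$ put
\[
d_h(q)=(q-1)h-\tau(q),\qquad D(h)=\inf_{q\in\R}d_h(q)=\tau^*(h)-h.
\]
If $h=\tau'(q)$, the infimum is attained at $q$. Taking $q=1$, and then $q=0$ and
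$q=p$, we get
\begin{equation}\label{e:D}
D(\tau'(1))=-\tau(1)>0,\qquad D(h)>0\ \Longrightarrow\ 0<h<1.
\end{equation}

\subsection{Basic estimates}
The letter $C$ denotes constants that may change from line to line. Thresholds in
phrases such as ``for large $n$'' may depend on the realization and on the line
considered.

\begin{lemma}\label{l:law}
\begin{itemize}
\item[(a)] $\E X^s<\infty$ for all $s\in\R$, and $\E O^s<\infty$ for all $s\in Q$.
\item[(b)] $Z$ has a continuous density that is positive on all of $\R$.
\item[(c)] For each $a\in\R$, the variable $Z-aX$ has a continuous density $f_a$.
There is a constant $C$ such that for all $a\in\R$ and $T\ge0$,
\[
\|f_a\|_\infty\le C,\qquad\int_\R\sup_{|s|\le T}f_a(z+s)\,dz\le C(1+T).
\]
\end{itemize}
\end{lemma}

The proof is given in Section~\ref{s:lem}.

\begin{lemma}\label{l:size}
There are non-random $0<c_0<c_1$ such that almost surely, for every $\epsilon>0$,
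all large $n$ and all $w\in\A^n$,
\begin{gather}
|W_w|,\ L_w,\ \Omega_w,\ |I_w|\in[e^{-c_1n},e^{-c_0n}],\label{e:size}\\
O_w\ge e^{-\epsilon n},\qquad
X_w,\ |W_u(w)|,\ L_u(w)\in[e^{-\epsilon n},e^{\epsilon n}]
\quad(|u|\le\sqrt n).\label{e:sub}
\end{gather}
\end{lemma}

\begin{proof}
For each quantity in \eqref{e:size}, the expected sum over $\A^n$ of its $p$-th
power decays exponentially, and that of its inverse grows at most exponentially.
For every $s>0$, the probability that \eqref{e:sub} fails at generation $n$ is at
most $b^nC_s^{1+\sqrt n}e^{-s\epsilon n}$. Conclude by Markov's inequality and the
Borel--Cantelli lemma.
\end{proof}

There is no upper bound for $O_w$ in \eqref{e:sub}, because $O$ may have a
polynomial tail. The next lemma, also proved in Section~\ref{s:lem}, replaces it.
Fix $\theta>1$ with $\theta^p\,\E\sum_j|W_j|^p<1$, and put
\[
V_w=\sup_u\ \theta^{|u|}\,|W_u(w)|\,(O_{wu}\vee1),
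\]
where $u$ runs over all finite words, including the empty one.

\begin{lemma}\label{l:V}
There are non-random $R\ge1$ and $\kappa>0$ such that almost surely, for all large
$n$ and all $w\in\A^n$, we have $\#\{j<n:V_{w|_j}\le R\}\ge\kappa n$.
\end{lemma}

Finally, we use the nets of lines
\[
\mathscr L_n=e^{-n^{3/2}}\mathbb Z^2\cap[-n,n]^2,\qquad
\#\mathscr L_n\le e^{Cn^{3/2}}.
\]
For each $\ell=(a,y)\in[-n,n]^2$ there is $\ell'=(a',y')\in\mathscr L_n$ with
\begin{equation}\label{e:net}
|a-a'|\le e^{-n^{3/2}},\qquad\sup_{[0,X]}|\ell-\ell'|\le(1+X)e^{-n^{3/2}}.
\end{equation}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Define $\cU=\{\ell:\dim_H\cZ(\ell)>0\}$. Call $t\in\A^{\mathbb N}$ \emph{steep} if,
for some $\epsilon>0$, we have $\Omega_{t|_n}\ge e^{\epsilon n}|I_{t|_n}|$ for all
large $n$. For $\ell=(a,y)$ let
\[
\cT(\ell)=\{t:\ \pi(t)\in\cZ(\ell),\text{ and $a=0$ or $t$ is steep}\}.
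\]

\begin{theorem}\label{t:up}
Almost surely, for every line $\ell$:
\begin{itemize}
\item[(a)] $\dim_H\big(\cZ(\ell)\setminus\pi(\cT(\ell))\big)=0$;
\item[(b)] $\overline{\dim}_B\cZ(\ell)\le-\tau(1)$;
\item[(c)] $\dim_H\cZ(\ell,h)\le D(h)\vee0$ for all $h>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:low}
Almost surely, $\cU$ is open and contains a horizontal line, steep sequences
exist, and $\dim_H\cZ(\ell,h)\ge D(h)$ for all $\ell\in\cU$ and all $h$ with
$D(h)>0$.
\end{theorem}

\begin{theorem}\label{t:exc}
Let $\cE=\{\ell\notin\cU:\cT(\ell)\ne\emptyset\}$. There are non-random $N\geq1$
and $\eta\in(0,1)$ such that almost surely:
\begin{itemize}
\item[(a)] for every $a$, we have $\cE_a\subset\overline{\cU_a}$ and
$\dim_P\cE_a\le1-\eta$;
\item[(b)] $\#\pi(\cT(\ell))\le N$ for every $\ell\notin\cU$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{t:main}(a)}
For $\ell\in\cU$, the spectrum is given by Theorems~\ref{t:up}(c) and~\ref{t:low}.
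Taking $h=\tau'(1)$ gives $\dim_H\cZ(\ell)\ge-\tau(1)$. By Theorem~\ref{t:up}(b),
the three dimensions are then equal to $-\tau(1)$.

\subsection{Proof of Theorem \ref{t:main}(b)}
If $t$ is steep for $F^{[w]}$, then $wt$ is steep for $F$. Applying
Theorem~\ref{t:low} to every $F^{[w]}$, we see that the points $x=\pi(t)$ with $t$
steep are dense in $[0,X]$. For such an $x$ and any $a$, Theorem~\ref{t:exc}(a)
gives $F(x)-ax\in\cU_a\cup\cE_a\subset\overline{\cU_a}$. So $\cU_a$ is dense in
$\mathcal R_a$.

\subsection{Proof of Theorem \ref{t:main}(c)}
If $a=0$, then $\pi(\cT(\ell))=\cZ(\ell)$ and $\cE_a=\mathcal R_a\setminus\cU_a$,
so Theorem~\ref{t:exc} gives the claim. The same applies to all slopes if every
sequence is steep.

Suppose $\tau^*(1)<0$. Then $\tau(q)>q$ for some $q$, that is,
$\E\sum_j(|W_j|/L_j)^q<1$. This $q$ is negative, because for $q\ge0$ concavity and
\eqref{e:D} give $\tau(q)\le\tau(1)+\tau'(1)(q-1)<q$. By the Borel--Cantelli lemma,
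$\max_{w\in\A^n}L_w/|W_w|$ decays exponentially. By \eqref{e:sub}, every sequence
is steep. \qed

\section{Proof of Theorem \ref{t:up}}\label{s:up}

\subsection{Revealing a generation from left to right}
We start with a discrete form of the lemma of Khas'minskii \cite{Kha}.

\begin{lemma}\label{l:kha}
Let $A_1,\dots,A_m\ge0$ be adapted to a filtration $(\cH_i)$. Suppose that
$\E(\sum_{j\ge i}A_j\mid\cH_i)\le B$ for all $i$, where $B$ is a constant. Then
$\E\exp\big(\frac1{2B}\sum_iA_i\big)\le2$.
\end{lemma}

\begin{proof}
We have $(\sum_iA_i)^k\le k!\sum_{i_1\le\dots\le i_k}A_{i_1}\cdots A_{i_k}$.
Condition on $\cH_{i_{k-1}}$, sum over $i_k$, and repeat. This gives
$\E(\sum_iA_i)^k\le k!B^k$. Now sum the exponential series.
\end{proof}

For $w\in\A^n$, let $\cH_w$ be generated by the marks of all prefixes and all
extensions of the words $w'\le w$ of $\A^n$. For $|v|<n$, let $\mathscr D_n(v)$ be
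the set of words of $\A^n$ that begin with $vi$ for some letter $i\ge1$.

\begin{lemma}\label{l:tree}
Let $B$ be a constant, and let $A_w\in[0,B]$ be $\cH_w$-measurable for each
$w\in\A^n$. Suppose that $\E(\sum_{w\in\mathscr D_n(v)}A_w\mid\cG_v)\le B$ whenever
$|v|<n$. Then
\[
\PP\Big(\sum_{w\in\A^n}A_w>n^4B\Big)\le2e^{-n^2/(4b)}.
\]
\end{lemma}

\begin{proof}
A word of $\A^n$ in the subtree of $v$ is either $v0^{n-|v|}$ or an element of some
$\mathscr D_n(v0^j)$. Since $\cG_v\subset\cG_{v0^j}$, the sum of the $A_w$ over this
subtree has conditional mean at most $(n+1)B$ given $\cG_v$.

The words $w'>w$ of $\A^n$ lie in the subtrees of the words $v=w|_j\,i$ with $j<n$
and $i>w_{j+1}$. There are at most $(b-1)n$ such $v$, and each satisfies
$\cH_w\subset\cG_v$. Hence $\E(\sum_{w'\ge w}A_{w'}\mid\cH_w)\le2bn^2B$. Apply
Lemma~\ref{l:kha}.
\end{proof}

\subsection{Two estimates valid on all lines}

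\begin{proposition}\label{p:occ}
Almost surely, for every line $\ell$ of non-zero slope and all small $r$,
\[
\Leb\{x:|(F-\ell)(x)|\le r\}\le r|\log r|^6.
\]
\end{proposition}

\begin{proof}
Put $r_n=e^{-c_0n}$. Fix $\ell=(a,y)\in\mathscr L_n$ with $|a|\ge1/n$, and let
\[
A_w=r_n\wedge\Leb\{x\in I_w:|(F-\ell)(x)|\le2r_n\},\qquad w\in\A^n.
\]
Let $|v|<n$. For $0\le z\le z_0:=\sum_{i\ge1}|I_{vi}|$ we have
\[
(F-\ell)(x_{v1}+z)=\Delta_\ell(v)+W_{v0}(Z_{v0}-\alpha X_{v0})+g(z)-az,
\]
where $\alpha=aL_{v0}/W_{v0}$ and $g(z)=F(x_{v1}+z)-F(x_{v1})$. The number $z_0$
and everything on the right except $(Z_{v0},X_{v0})$ are $\cG_{v0}$-measurable.
Also $|g|\le\sum_{i\ge1}\Omega_{vi}$. By Lemma~\ref{l:law}(c),
\begin{align*}
\E\Big(\sum_{w\in\mathscr D_n(v)}A_w\Bigm|\cG_{v0}\Big)
&\le\int_{-2r_n}^{2r_n}\int_0^{z_0}
f_\alpha\Big(\frac{\rho-\Delta_\ell(v)-g(z)+az}{W_{v0}}\Big)
\frac{dz\,d\rho}{|W_{v0}|}\\
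&\le\frac{Cr_n}{|a|}\Big(1+\sum_{i\ge1}\frac{|W_i(v)|O_{vi}}{|W_0(v)|}\Big).
\end{align*}
The last bracket is independent of $\cG_v$, and its mean is finite and does not
depend on $v$. So Lemma~\ref{l:tree} applies with $B=Cnr_n$.

By the Borel--Cantelli lemma, $\sum_wA_w\le Cn^5r_n$ for all large $n$ and all such
$\ell$. For large $n$ the truncation at $r_n$ has no effect, by \eqref{e:size}. We
pass to an arbitrary line by \eqref{e:net}, and to $r\in(r_{n+1},r_n]$ by
monotonicity.
\end{proof}

Given $q\in\R$ and $\epsilon>0$, put
\begin{gather*}
M_w=|W_w|^{q-1}L_w^{-\tau(q)},\qquad M_w^*=\max_{0\le j\le|w|}M_{w|_j}\ge1,\\
\cN_n(\ell,\epsilon)=\{w\in\A^n:|\Delta_\ell(w)|\le e^{\epsilon n}\Omega_w\}.
\end{gather*}

\begin{proposition}\label{p:count}
Fix $q\in\R$, $\epsilon>0$ and $s\ge0$ with $1+s\in Q$. Almost surely, for every
line $\ell$, all large $n$ and all $K\ge1$,
\[
\sum_{w\in\cN_n(\ell,\epsilon),\ M_w^*\le K}(M_wO_w^s)\wedge K\le Ke^{2\epsilon n}.
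\]
\end{proposition}

\begin{proof}
Fix $\ell\in\mathscr L_n$ and $K\in\{2^i:0\le i\le n^2\}$. Let
\[
A_w=\big((M_wO_w^s)\wedge K\big)\,
\mathbf 1\{M_w^*\le K,\ |\Delta_\ell(w)|\le2e^{\epsilon n}\Omega_w\}.
\]
Let $w=vu\in\mathscr D_n(v)$. Then $\Delta_\ell(w)$ is the sum of
$W_{v0}Z_{v0}-aL_{v0}X_{v0}$ and a $\cG_{v0}$-measurable variable. All other
ingredients of $A_w$ are $\cG_{v0}$-measurable. Since $M_v\le M_w^*$,
Lemma~\ref{l:law}(c) gives
\begin{align*}
\E(A_w\mid\cG_{v0})
&\le Ce^{\epsilon n}\,\mathbf 1\{M_v\le K\}\,M_wO_w^s\,\frac{\Omega_w}{|W_{v0}|}\\
&\le CKe^{\epsilon n}\,\frac{|W_u(v)|^qL_u(v)^{-\tau(q)}}{|W_0(v)|}\,O_w^{1+s}.
\end{align*}
Sum over $u$ and condition on $\cG_v$. By the definition of $\tau$, the result is
at most
\[
CKe^{\epsilon n}\,\E(O^{1+s})\,
\E\Big(|W_0|^{-1}\sum_{i\ge1}|W_i|^qL_i^{-\tau(q)}\Big).
\]
Both expectations are finite, so Lemma~\ref{l:tree} applies with
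$B=CKe^{\epsilon n}$. Almost surely, for large $n$, we get
$\sum_wA_w\le Cn^4Ke^{\epsilon n}$ for all these $\ell$ and $K$.

By \eqref{e:net} and \eqref{e:size}, this proves the claim for every line and
$1\le K\le2^{n^2}$. For larger $K$ the claim is trivial, since \eqref{e:size} gives
$\sum_{w\in\A^n}M_wO_w^s\le e^{Cn}$.
\end{proof}

From now on we work on the almost sure event where Lemmas~\ref{l:size}
and~\ref{l:V} and Proposition~\ref{p:occ} hold, and where
Proposition~\ref{p:count} holds for all rational parameters. The number $\epsilon$
is always small and rational.

\subsection{The coverings}

\begin{lemma}\label{l:cover}
Let $d\ge0$ and $0<\epsilon<c_0$. Let $\mathcal V_n\subset\A^n$ satisfy
$\sum_{w\in\mathcal V_n}L_w^d\le e^{3\epsilon n}$ for large $n$. Consider the set
of $x$ such that $|x-x_w|\le e^{\epsilon|w|}L_w$ for infinitely many
$w\in\bigcup_n\mathcal V_n$. Its Hausdorff dimension is at most
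$d_\epsilon=(c_0d+4\epsilon)/(c_0-\epsilon)$. It contains $\pi(t)$ whenever
$t|_n\in\mathcal V_n$ infinitely often.
\end{lemma}

\begin{proof}
For large $n$ and $w\in\A^n$, \eqref{e:size} gives
$e^{\epsilon n}\le L_w^{-\epsilon/c_0}$. Hence
\[
(e^{\epsilon n}L_w)^{d_\epsilon}\le L_w^{d+4\epsilon/c_0}\le e^{-4\epsilon n}L_w^d,
\]
which is summable over $\bigcup_n\mathcal V_n$. The last assertion follows from
\eqref{e:sub}.
\end{proof}

For small $r$, let $\mathcal S_r$ be the set of words $w$ such that
$L_w\le r<L_{w|_{|w|-1}}$. The intervals $I_w$, $w\in\mathcal S_r$, tile $[0,X]$.
By Lemma~\ref{l:size}, uniformly in $w\in\mathcal S_r$ as $r\to0$,
\begin{equation}\label{e:stop}
|w|\asymp|\log r|,\qquad L_w=r^{1+o(1)},\qquad|I_w|=r^{1+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:up}(a)]
We may assume $a\ne0$. Let $\mathcal F_n$ be the set of $w\in\A^n$ such that $I_w$
meets $\cZ(\ell)$ and $\Omega_w<e^{\epsilon n}|I_w|$. If $w\in\mathcal F_n$ and
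$r/2<|I_w|\le r$, then $|F-\ell|\le(e^{\epsilon n}+|a|)r$ on $I_w$, by
\eqref{e:meet}. By Proposition~\ref{p:occ} and \eqref{e:size}, there are at most
$Cn^6e^{\epsilon n}$ such words for each $r$, and at most $Cn$ dyadic values of $r$
occur. So
\begin{equation}\label{e:flat}
\#\mathcal F_n\le e^{2\epsilon n}\quad\text{for large }n.
\end{equation}
If $\pi(t)\in\cZ(\ell)$ and $t$ is not steep, then $t|_n\in\mathcal F_n$ infinitely
often. Apply Lemma~\ref{l:cover} with $d=0$, and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:up}(b)]
Let $w\in\mathcal S_r\cap\A^n$ be such that $I_w$ meets $\cZ(\ell)$. By
\eqref{e:meet}, either $w\in\cN_n(\ell,\epsilon)$, or $a\neq0$ and
$w\in\mathcal F_n$. For $q=1$ we have $M_w=L_w^{-\tau(1)}$ and $M_w^*=1$. So
Proposition~\ref{p:count}, with $s=0$ and $K=1$, bounds the number of words of the
first kind by $e^{2\epsilon n}r^{\tau(1)-o(1)}$. Add \eqref{e:flat} and sum over
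$n$. By \eqref{e:stop}, $\cZ(\ell)$ is covered by $r^{\tau(1)-C\epsilon}$ intervals
of length $r$, where $C$ does not depend on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:up}(c)]
Fix $h>0$ and $d>D(h)\vee0$. If $q\notin Q$, then $q>p$ and $\tau(q)\le0$, so
$d_h(q)>d_h(p)$. Thus $D(h)=\inf_Qd_h$. Since $d_h$ is continuous and $d_h(1)>0$,
there is a rational $q\in Q$ with
\[
0<d_h(q)<d.
\]
We define $M_w$ using this $q$. By (a), it suffices to show that the points
$x=\pi(t)$ with $t\in\cT(\ell)$ and $h_F(x)=h$ form a set of dimension at most $d$.
For such an $x$ and any $h'\in(0,h)$,
\begin{equation}\label{e:hol}
\Osc_F(B(x,\rho))\le C_{x,h'}\,\rho^{h'}\quad\text{for all }\rho>0.
\end{equation}

\emph{Case $q\le1$.} By \eqref{e:meet}, $t|_n\in\cN_n(\ell,\epsilon)$ for large
$n$. By \eqref{e:hol} and Lemma~\ref{l:size}, $|W_{t|_n}|\le L_{t|_n}^{h-o(1)}$.
Hence $M_{t|_n}\ge L_{t|_n}^d$ for large $n$.

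Suppose first that $\sup_nM_{t|_n}\le K$ for some integer $K$. For large $n$, the
word $t|_n$ then belongs to
\[
\mathcal V_n=\{w\in\cN_n(\ell,\epsilon):M_w^*\le K,\ M_w\ge L_w^d\}.
\]
Proposition~\ref{p:count} with $s=0$ gives
$\sum_{\mathcal V_n}L_w^d\le Ke^{2\epsilon n}$. Apply Lemma~\ref{l:cover}, let
$\epsilon\to0$, and take the union over $K$. These points form a set of dimension
at most $d$.

Suppose next that $M_{t|_n}$ is unbounded. Then $t|_n$ belongs infinitely often to
\[
\mathcal V_n'=\{w\in\cN_n(\ell,\epsilon):M_w=M_w^*\}.
\]
By Proposition~\ref{p:count}, at most $2e^{2\epsilon n}$ of these words have
$K/2<M_w\le K$. At most $Cn$ dyadic values $K\ge1$ occur, so
$\#\mathcal V_n'\le e^{3\epsilon n}$ for large $n$. By Lemma~\ref{l:cover}, these
points form a set of dimension $0$.

\emph{Case $q>1$.} By \eqref{e:stop}, the ball $B(x,r)$ meets at most $r^{-o(1)}$
of the intervals $I_w$, $w\in\mathcal S_r$. Among these words choose $w=w(r)$ with
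the largest $\Omega_w$, and put $n=|w|$. Then
\begin{equation}\label{e:best}
\Osc_F(B(x,r))\le r^{-o(1)}\Omega_w,\qquad|x-x_w|\le r^{1-o(1)}.
\end{equation}
One of the competing words is a prefix of $t$. So if $a\ne0$, steepness gives
$\Omega_w\ge r^{1+o(1)}$. For every $a$ we obtain
\[
|\Delta_\ell(w)|\le\Omega_w+\Osc_F(B(x,r))+|a||x-x_w|\le r^{-o(1)}\Omega_w.
\]
Thus $w\in\cN_n(\ell,\epsilon)$ for small $r$.

Uniformly over the prefixes $v$ of $w$, we have $I_v\subset B(x,L_vr^{-o(1)})$,
$O_v\ge r^{o(1)}$ and $L_v\ge r^{1+o(1)}$. Letting $h'\uparrow h$ in \eqref{e:hol},
we get $|W_v|\le L_v^hr^{-o(1)}$. Therefore
$M_v\le L_v^{d_h(q)}r^{-o(1)}\le r^{-o(1)}$, and $M_w^*\le e^{\epsilon n}$ for
small $r$.

Finally, since $h_F(x)=h$, \eqref{e:best} gives $\Omega_w\ge r^{h+o(1)}$ along a
sequence $r\to0$. Along it, $M_wO_w^{q-1}=\Omega_w^{q-1}L_w^{-\tau(q)}\ge L_w^d$
eventually. So $|x-x_w|\le e^{\epsilon|w|}L_w$ for infinitely many words in the sets
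\[
\mathcal V_n''=\{w\in\cN_n(\ell,\epsilon):M_w^*\le e^{\epsilon n},\
M_wO_w^{q-1}\ge L_w^d\}.
\]
Proposition~\ref{p:count}, with $s=q-1$ and $K=e^{\epsilon n}$, gives
$\sum_{\mathcal V_n''}L_w^d\le e^{3\epsilon n}$. Apply Lemma~\ref{l:cover} and let
$\epsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:low}}\label{s:low}

Let $R$ be the constant of Lemma~\ref{l:V}. Call $w\in\A^n$ \emph{well placed} for
$\ell=(a,y)$ if
\[
|\Delta_\ell(w)|<2R|W_w|\qquad\text{and}\qquad n|a|L_w<|W_w|.
\]
We will show that $n^3$ well placed words, in a single large generation $n$, force
the full spectrum on $\ell$.

\subsection{Blocks with a prescribed exponent}
A \emph{type} is a pair of rationals $\beta=(q,\epsilon)$ with
$0<\epsilon<D(h_\beta)$, where $h_\beta=\tau'(q)$. Types exist by \eqref{e:D}. Given
integers $k$ and $m$, call $u\in\A^k$ \emph{$\beta$-admissible at $w$} if its
letters are not all equal and
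\begin{equation}\label{e:adm}
\begin{gathered}
L_u(w)^{h_\beta+\epsilon}\le|W_u(w)|\le L_u(w)^{h_\beta-\epsilon},\\
8L_u(w)\le|W_u(w)|,\qquad 1/m\le L_u(w)^{D(h_\beta)-\epsilon}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:block}
For each type $\beta$ and each large enough $k$, there are $m\ge1$ and $a_\beta>0$
with the following property. If $\ell=(a,y)$ satisfies $|a|\le a_\beta$ and
$|y|\le3R$, then
\[
\E\,\#\{u\in\A^k:\ u\text{ is $\beta$-admissible at }\varnothing,\
|\Delta_\ell(u)|\le|W_u|/2\}\ge32m.
\]
\end{lemma}

\begin{proof}
We use Peyri\`ere's change of measure \cite{KP}. Let $\widehat\PP_k$ be the
probability on pairs $(\omega,u)$, $u\in\A^k$, given by
$|W_u|^qL_u^{-\tau(q)}\,\PP(d\omega)$. Under $\widehat\PP_k$ the vectors
\[
\Big(u_{j+1},\ (W,L)(u|_j),\
B_j:=\sum_{i<u_{j+1}}|W_i(u|_j)Z_{u|_j\,i}|\Big),\qquad0\le j<k,
\]
are i.i.d., their law does not depend on $k$, and $B_j$ is integrable. The
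sequences $-\log|W_{u|_j}|$ and $-\log L_{u|_j}$ are random walks with finite
variance. Call their drifts $\xi$ and $\tilde\xi$, so that $\tilde\xi>0$.
Differentiating the equation for $\tau$ gives $\xi=h_\beta\tilde\xi$. By
\eqref{e:D}, $0<\xi<\tilde\xi$.

If $u_1=1$, then $|F(x_u)-W_0Z_0|\le\sum_{j=1}^{k-1}|W_{u|_j}|B_j$. As $\xi>0$,
these sums are distributed as the partial sums of an almost surely convergent
series, so they are tight. Let $\mathsf E_u$ be the event that $u_1=1$, that the
letters of $u$ are not all equal, and that
\begin{gather*}
\big|\log|W_u|+k\xi\big|\le k^{2/3},\qquad|\log L_u+k\tilde\xi|\le k^{2/3},\\
T^{-1}\le|W_0|\le T,\qquad|F(x_u)-W_0Z_0|\le T.
\end{gather*}
The probability $\widehat\PP_k(u_1=1)$ lies in $(0,1)$ and does not depend on $k$.
So we can fix $T$ and $c>0$ such that, for all large $k$,
\[
\sum_{u\in\A^k}\E\big(|W_u|^qL_u^{-\tau(q)}\mathbf 1_{\mathsf E_u}\big)\ge c.
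\]

For $u_1=1$, the event $\mathsf E_u$ and the variables $W_0$, $W_u$ and
$F(x_u)-W_0Z_0$ do not involve the subtree of the word $0$. By
Lemma~\ref{l:law}(b), there is $c'=c'(T,R)>0$ such that for $|y|\le3R$,
\[
\PP\big(|F(x_u)-y|\le|W_u|/4\bigm|\cG_0\big)\ge c'|W_u|\quad\text{on }\mathsf E_u.
\]
On $\mathsf E_u$ we also have
$|W_u|=|W_u|^qL_u^{-\tau(q)}e^{k\tilde\xi D(h_\beta)+o(k)}$. Hence
\[
\sum_u\PP\big(\mathsf E_u,\ |F(x_u)-y|\le|W_u|/4\big)
\ge e^{k\tilde\xi D(h_\beta)-o(k)},
\]
uniformly in $|y|\le3R$. Put $m=\lceil e^{k\tilde\xi(D(h_\beta)-\epsilon/2)}\rceil$.
For large $k$ the last sum is at least $33m$, and $\mathsf E_u$ implies
\eqref{e:adm}. It remains to choose $a_\beta$ so small that
$\sum_u\PP(a_\beta X>|W_u|/4)\le1$.
\end{proof}

For each type fix such $k_\beta$, $m_\beta$ and $a_\beta$, taking the $k_\beta$
pairwise distinct. Put $n_\beta=b^{k_\beta}\vee(2/a_\beta)$.

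\subsection{Well placed words multiply}
A \emph{program} is a list $\sigma=(n_0;\beta_1,\dots,\beta_j)$ of an integer
$n_0\ge1$ and $j\ge0$ types. Put $n_i=n_0+k_{\beta_1}+\dots+k_{\beta_i}$, and call
$n_j$ the length of $\sigma$. Since the $k_\beta$ are distinct, there are at most
$2^n$ programs of length $n$. Appending a type $\beta$ gives a program
$\sigma\beta$.

A word $w\in\A^{n_j}$ \emph{follows} $\sigma$ if, for $1\le i\le j$, the block
$w_{n_{i-1}+1}\cdots w_{n_i}$ is $\beta_i$-admissible at $w|_{n_{i-1}}$. Let
$\mathcal W(\sigma,\ell)$ be the set of words that follow $\sigma$ and are well
placed for $\ell$. A \emph{segment} is a set of consecutive words of one generation.

\begin{proposition}\label{p:grow}
Almost surely there is $n_*$ with the following property. Let $\beta$ be a type and
$n\ge n_*\vee n_\beta$. Let $\sigma$ be a program of length $n$, let
$\Sigma\subset\A^n$ be a segment, and let $\ell\in[-n,n]^2$. If
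$\#(\Sigma\cap\mathcal W(\sigma,\ell))\ge n^3$, then
\[
\#\big(\Sigma\A^{k_\beta}\cap\mathcal W(\sigma\beta,\ell)\big)
\ge m_\beta(n+k_\beta)^3.
\]
\end{proposition}

\begin{proof}
Write $k=k_\beta$ and $m=m_\beta$. Fix $n\ge n_\beta$, $\sigma$, $\Sigma$ and
$\ell'=(a',y')\in\mathscr L_n$. For $w\in\A^n$, let $\chi_w$ be the indicator of
the event
\[
w\in\Sigma,\quad w\text{ follows }\sigma,\quad|\Delta_{\ell'}(w)|\le3R|W_w|,
\quad n|a'|L_w\le2|W_w|.
\]
Let $\zeta_w$ be the number of $u\in\A^k$ that are $\beta$-admissible at $w$ and
satisfy $|\Delta_{\ell'}(wu)|\le|W_{wu}|/2$. Note that $\zeta_w\le b^k\le n$.

First reveal the marks of all words of length less than $n$. Then reveal the
subtrees of the words of $\A^n$ in increasing order. Just before the subtree of $w$
is revealed, $\chi_w$ and $\ell'^{[w]}$ are known; just after, $\zeta_w$ is known.
On $\{\chi_w=1\}$, Lemma~\ref{l:block} and \eqref{e:ss} show that $\zeta_w$ has
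conditional mean at least $32m$. Since $e^{-z}\le1-z/2$ on $[0,1]$, the conditional
mean of $e^{-\zeta_w/n}$ is then at most $e^{-16m/n}$. Successive conditioning gives
\[
\E\exp\Big(\frac1n\sum_w\chi_w(16m-\zeta_w)\Big)\le1.
\]
Consequently
\begin{equation}\label{e:fail}
\PP\Big(\sum_w\chi_w\ge n^3,\ \sum_w\chi_w\zeta_w<8mn^3\Big)\le e^{-n^2}.
\end{equation}
For a given $n$ there are at most $n\,2^nb^{2n}e^{Cn^{3/2}}$ choices of
$(\beta,\sigma,\Sigma,\ell')$. So almost surely none of the events in
\eqref{e:fail} occurs for $n\ge n_*$. By \eqref{e:size} we may also require that,
for $n\ge n_*$,
\[
(1+X)e^{-n^{3/2}}\le\frac{|W_v|}{2n}\qquad\text{whenever }n\le|v|\le2n.
\]

Now let $\ell=(a,y)$ be as in the statement, and choose $\ell'$ as in
\eqref{e:net}. Every $w\in\Sigma\cap\mathcal W(\sigma,\ell)$ has $\chi_w=1$. So
$\sum_w\chi_w\zeta_w\ge8mn^3\ge m(n+k)^3$. A word $wu$ counted in this sum follows
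$\sigma\beta$ and satisfies $|\Delta_\ell(wu)|\le|W_{wu}|$. Also
$n|a|L_w\le3|W_w|$, so \eqref{e:adm} gives $(n+k)|a|L_{wu}\le\frac34|W_{wu}|$. Thus
$wu$ is well placed for $\ell$.
\end{proof}

Fix a type $\beta_0$. Let $\cU'$ be the set of lines $\ell$ such that, for some
$n\ge n_*\vee n_{\beta_0}$, we have $\ell\in(-n,n)^2$ and at least $n^3$ words of
$\A^n$ are well placed for $\ell$. The conditions on $\ell$ are strict
inequalities, so $\cU'$ is open.

\subsection{A measure on $\cZ(\ell,h)$}\label{s:meas}
Let $\ell\in\cU'$, and let $n_0$ be a generation that witnesses this. Let $D(h)>0$.
We prove that $\dim_H\cZ(\ell,h)\ge D(h)$. No further null set is discarded, so the
conclusion holds for all $\ell$ and $h$ simultaneously.

\smallskip\noindent\textbf{Step 1: construction.}
The function $\tau^*$ is concave and upper semicontinuous, so its restriction to
the interval $\{\tau^*>-\infty\}$ is continuous. The set $\tau'(\mathbb Q)$ is dense
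in this interval. Hence there are types $\beta_j=(q_j,\epsilon_j)$, $j\ge1$, with
\[
h_{\beta_j}\to h,\qquad D(h_{\beta_j})\to D(h),\qquad\epsilon_j\to0.
\]
Let $\sigma_j=(n_0;\beta_1,\dots,\beta_j)$, of length $n_j$. By starting the
sequence with copies of $\beta_0$ and repeating each term often enough, we arrange
that $n_{\beta_{j+1}}\le n_j$ for all $j\geq0$. In particular
\begin{equation}\label{e:gap}
n_{j+1}-n_j\le\log_bn_j.
\end{equation}

Start with the segment $\A^{n_0}$. Suppose a segment $\Sigma\subset\A^{n_j}$
contains at least $n_j^3$ words of $\mathcal W(\sigma_j,\ell)$. By
Proposition~\ref{p:grow}, its descendants in $\A^{n_{j+1}}$ can be split into
$m_{\beta_{j+1}}$ segments, each containing at least $n_{j+1}^3$ words of
$\mathcal W(\sigma_{j+1},\ell)$. At stage $j$ we obtain
$P_j=m_{\beta_1}\cdots m_{\beta_j}$ disjoint segments. In each of them choose a
word of $\mathcal W(\sigma_j,\ell)$ and a point of its cylinder. Let $\nu_j$ be the
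uniform probability on these points, and let $\nu$ be a weak limit point of
$(\nu_j)$.

Cylinders are open and closed. So for $w\in\A^{n_j}$ we have $\nu([w])\le1/P_j$,
and $\nu([w])=0$ unless $w$ follows $\sigma_j$. The chosen words are well placed, so
the maximum of $|F-\ell|\circ\pi$ on the support of $\nu_j$ tends to $0$. Therefore
$\pi(\operatorname{supp}\nu)\subset\cZ(\ell)$.

Let $\mathcal K_n=\{w\in\A^n:\nu([w])>0\}$. We claim that, uniformly in
$w\in\mathcal K_n$,
\begin{equation}\label{e:nu}
|W_w|=L_w^h\,e^{o(n)},\qquad\nu([w])\le L_w^{D(h)}e^{o(n)}.
\end{equation}
For $n=n_j$, multiply the inequalities \eqref{e:adm} over the blocks and use
$|\log L_w|\le c_1n$. The other $n$ follow from \eqref{e:gap} and \eqref{e:sub}.

By \eqref{e:nu} and Lemma~\ref{l:size}, $\Omega_w\ge e^{c_0(1-h)n-o(n)}|I_w|$ on
$\mathcal K_n$, and $h<1$ by \eqref{e:D}. So every $t\in\operatorname{supp}\nu$ is
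steep. By \eqref{e:meet}, we also have $\mathcal K_n\subset\cN_n(\ell,\epsilon)$ for
each $\epsilon$ and large $n$.

\smallskip\noindent\textbf{Step 2: large oscillations carry no mass.}
Let $0<6\epsilon<c_0D(h)$. Choose a rational $q$ with
$D(h)\le d_h(q)\le D(h)+\epsilon/c_1$. By \eqref{e:nu},
$M_w=L_w^{d_h(q)}e^{o(n)}$ on $\mathcal K_n$. So for large $n$ and
$w\in\mathcal K_n$,
\[
M_w^*\le e^{\epsilon n},\qquad e^{6\epsilon n}M_w\le1,\qquad
\nu([w])\le e^{2\epsilon n}M_w.
\]
If moreover $O_w^{p-1}\ge e^{6\epsilon n}$, then
\[
(M_wO_w^{p-1})\wedge e^{\epsilon n}\ge e^{6\epsilon n}M_w\ge e^{4\epsilon n}\nu([w]).
\]
Proposition~\ref{p:count}, with $s=p-1$ and $K=e^{\epsilon n}$, now gives
\[
\nu\{t:O_{t|_n}^{p-1}\ge e^{6\epsilon n}\}\le e^{-\epsilon n}\quad\text{for large }n.
\]
By the Borel--Cantelli lemma for $\nu$ and \eqref{e:sub}, we have
$O_{t|_n}=e^{o(n)}$ for $\nu$-almost every $t$.

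\smallskip\noindent\textbf{Step 3: from cylinders to balls.}
Let $t\in\operatorname{supp}\nu$, $x=\pi(t)$ and $l=\lfloor\sqrt n\rfloor$. For
large $n$, by \eqref{e:gap}, the letters $t_{n+1},\dots,t_{n+l}$ contain a whole
admissible block, so they are not all equal. Thus $x$ lies between the first and
the last subinterval of $I_{t|_n}$ of generation $n+l$. By \eqref{e:sub},
\[
B(x,L_{t|_n}e^{-o(n)})\subset\operatorname{int}I_{t|_n}\subset B(x,L_{t|_n}e^{o(n)}).
\]
Also $\log L_{t|_{n+1}}/\log L_{t|_n}\to1$. With \eqref{e:nu} and Step 2, this shows
that for $\pi_*\nu$-almost every $x$,
\[
\lim_{r\to0}\frac{\log\Osc_F(B(x,r))}{\log r}=h,\qquad
\liminf_{r\to0}\frac{\log\pi_*\nu(B(x,r))}{\log r}\ge D(h).
\]
So $\pi_*\nu$ is carried by $\cZ(\ell,h)$, and the mass distribution principle
gives $\dim_H\cZ(\ell,h)\ge D(h)$.

\subsection{End of the proof}
Section~\ref{s:meas} shows that $\cU'\subset\cU$. For the converse, let
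$t\in\cT(\ell)$. By Lemma~\ref{l:V}, infinitely many $j$ satisfy $V_{t|_j}\le R$.
Along these $j$, the definition of $\cT(\ell)$ and \eqref{e:sub} give
\begin{equation}\label{e:good}
\Omega_{t|_j}\le R|W_{t|_j}|,\qquad j|a|\big(L_{t|_j}+|I_{t|_j}|\big)=o(|W_{t|_j}|).
\end{equation}
By \eqref{e:meet}, $t$ has infinitely many well placed prefixes. If
$\ell\notin\cU'$, fewer than $n^3$ words of $\A^n$ are well placed when $n$ is
large. Lemma~\ref{l:cover} then gives $\dim_H\pi(\cT(\ell))=0$, and
Theorem~\ref{t:up}(a) gives $\ell\notin\cU$. So $\cU=\cU'$.

It remains to find a horizontal line in $\cU'$, since Step 1 then provides steep
sequences. Let $U_j=|W_j|L_j^{-\tau(1)}$. Then $\E\sum_jU_j=1$. Since
$\tau'(1)>0>\tau(1)$, we have $\tau(s)>s\tau(1)$, that is $\E\sum_jU_j^s<1$, for $s$
slightly larger than $1$. By Proposition~\ref{p:conv},
$\sum_{w\in\A^n}|W_w|L_w^{-\tau(1)}$ converges, and the limit is a.s.\ positive by
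the argument used for $X$. By \eqref{e:size}, $\sum_{w\in\A^n}|W_w|$ grows
exponentially. Now
\[
\int_\R\#\{w\in\A^n:|F(x_w)-y|<|W_w|\}\,dy=2\sum_{w\in\A^n}|W_w|,
\]
and the integrand vanishes outside a bounded interval that does not depend on $n$.
So for large $n$ it exceeds $n^3$ at some $y\in(-n,n)$. Then $(0,y)\in\cU'$. \qed

\section{Proof of Theorem \ref{t:exc}}\label{s:exc}

Almost surely, Theorem~\ref{t:low} holds for all the functions $F^{[v]}$. By
\eqref{e:ss},
\begin{equation}\label{e:her}
\ell^{[v]}\in\cU^{[v]}\ \Longrightarrow\ \ell\in\cU\ \text{ and }\
I_v\cap\cZ(\ell)\ne\emptyset.
\end{equation}

\subsection{Holes at a positive proportion of scales}
Let $\rho_v$ be the supremum of the $\rho\le1$ such that $\cU^{[v]}$ contains
$[-\rho,\rho]\times[z-\rho,z+\rho]$ for some $z$. The description $\cU=\cU'$ shows
that $\rho_v$ is a measurable function of the marks in the subtree of $v$. It is
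a.s.\ positive by Theorem~\ref{t:low}.

For a word or sequence $w$, let $v_j=w|_j\,i$, where $i\equiv w_{j+1}+1\pmod b$.
Call the index $j$ \emph{bad} if $|W_i(w|_j)|\wedge\rho_{v_j}\le\delta$. For a fixed
$w$ these events are independent, as they involve disjoint sets of marks. Their
probabilities are at most some $\alpha(\delta)$ that tends to $0$ with $\delta$. The
probability that some $w\in\A^n$ has at least $\kappa n/2$ bad indices is at most
$(2b)^n\alpha(\delta)^{\kappa n/2}$. Fix $\delta\in(0,1)$ so that this is summable.

Call $j$ \emph{good} for $t$ if it is not bad and $V_{t|_j}\le R$. By
Lemma~\ref{l:V}, almost surely, for large $n$ every $t$ has at least $\kappa n/2$
good indices below $n$.

Put $\delta'=\delta^2/(12R)$. Say that $\ell=(a,y)$ \emph{has a hole at scale $i$}
if $[y-2^{-i},y+2^{-i}]$ contains an interval $H$ of length $\delta'2^{-i}$ such
that
\[
(a',y')\in\cU\quad\text{whenever }y'\in H\text{ and }
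|a'-a|\le\frac{\delta'2^{-i}}{1+X}.
\]

\begin{lemma}\label{l:holes}
There is a non-random $\kappa'\in(0,1)$ such that, almost surely, every line $\ell$
with $\cT(\ell)\ne\emptyset$ satisfies the following for all large $m$:
\begin{equation}\label{e:holes}
\ell\text{ has holes at no fewer than }\kappa'm\text{ of the scales }1,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in\cT(\ell)$ and let $j$ be a large good index. Put $v=v_j$ and
$r_j=|W_{t|_j}|$. Define $i=i(j)$ by $2^{-i-1}<3Rr_j\le2^{-i}$. Since
$|W_v|>\delta r_j$, we have $\delta'2^{-i}\le\delta|W_v|/2$. By \eqref{e:good},
$|a|L_v\le\delta|W_v|/2$.

Choose $z$ with $[-\delta,\delta]\times[z-\delta,z+\delta]\subset\cU^{[v]}$, and put
$y_0=F(x_v)-ax_v+zW_v$. For any line $(a',y')$,
\[
(a',y')^{[v]}=\Big(\frac{a'L_v}{W_v},\ z+\frac{(a'-a)x_v+y'-y_0}{W_v}\Big).
\]
This lies in the chosen square if $|y'-y_0|\le\delta'2^{-i}$ and
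$|a'-a|\le\delta'2^{-i}/(1+X)$. By \eqref{e:her}, all these lines belong to $\cU$.
Both $(a,y_0)$ and $\ell$ meet the graph over $I_{t|_j}$, so
$|y_0-y|\le\Omega_{t|_j}+|a||I_{t|_j}|\le2Rr_j$ by \eqref{e:good}. Hence
$H=[y_0,y_0+\delta'2^{-i}]$ is a hole at scale $i$.

By \eqref{e:size}, $1\le i(j)\le2c_1j$ for large $j$. If two good indices $j<j'$
give the same scale, then $\frac12\le r_{j'}/r_j\le R\theta^{j-j'}$, because
$V_{t|_j}\le R$. So each scale comes from at most $1+\log_\theta(2R)$ good indices.
The lemma follows.
\end{proof}

In particular, $\cE_a\subset\overline{\cU_a}$ for every $a$.

\subsection{The dimension of the exceptional set}
Let $\cE^l$ be the set of $\ell\in[-l,l]^2\setminus\cU$ that satisfy
\eqref{e:holes} for all $m\ge l$. These sets increase with $l$, and their union
contains $\cE$. We need the dimension bound for mean porous sets \cite{KR} in a form
that is uniform in the slope, so we give the argument.

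Let $m\ge l$, and let $J$ be an interval of length at most $\delta'2^{-m}/(1+X)$.
Put $Y=\bigcup_{a\in J}\cE^l_a$. Call a dyadic interval $P$ \emph{porous} if it
meets $Y$ and its closed concentric triple $3P$ contains an interval of length
$\delta'|P|$ disjoint from $Y$. By \eqref{e:holes}, every point of $Y$ lies in at
least $\kappa'm$ porous intervals of generations $1,\dots,m$.

For each porous $P$, take the middle third of such an interval. Its points are at
distance between $\delta'|P|/3$ and $2|P|$ from $Y$. So these middle thirds overlap
at most $C(\delta')$ times. Hence there is $B=B(\delta')\ge1$ such that, for every
dyadic interval $P_0$,
\[
\sum_{P\subset P_0,\ P\text{ porous}}|P|\le B|P_0|.
\]
Apply Lemma~\ref{l:kha} on each unit dyadic interval, with Lebesgue measure and the
dyadic filtration. Take for $A_i$ the indicator of the union of the porous
intervals of generation $i$, $1\le i\le m$. By Markov's inequality, $Y$ meets at
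most $2(2l+1)2^me^{-\kappa'm/(2B)}$ dyadic intervals of generation $m$.

Put $\eta=\kappa'/(2B)$. Cover $[a-r,a+r]$ by intervals $J$ as above, with
$2^{-m}$ comparable to $r$. We obtain
\begin{equation}\label{e:nbhd}
\Leb\{y:\operatorname{dist}((a,y),\cE^l)\le r\}\le C(l,X)\,r^\eta
\qquad(a\in\R,\ 0<r<1).
\end{equation}
So $\overline{\dim}_B\cE^l_a\le1-\eta$ for all $l$ and $a$. This completes the proof
of (a).

\subsection{The number of points}
Fix $N$ with $(N-1)\eta>2$. Suppose that $\ell\notin\cU$ and that $\pi(\cT(\ell))$
has at least $N$ points. Then some generation contains words $w^1<\dots<w^N$, no two
of them consecutive, whose cylinders all meet $\cT(\ell)$. Deleting a prefix
preserves steepness, and $\ell^{[w]}$ is horizontal when $\ell$ is. So
$\ell^{[w^i]}\in\cE^{[w^i]}$ for all $i$, by \eqref{e:her}.

It is therefore enough to fix such words and an integer $l$, and to show that the
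event
\[
\mathsf E=\big\{X\le l,\ \exists\,\ell\in[-l,l]^2\ \forall i:\
\ell^{[w^i]}\in(\cE^l)^{[w^i]}\big\}
\]
is null. (It is a projection of a measurable set, hence measurable in the completed
probability space.)

For $i<N$, let $g^i$ be the successor of $w^i$ in its generation. Condition on the
$\sigma$-field $\cG$ generated by the marks outside the subtrees of
$g^1,\dots,g^{N-1}$. This fixes the sets $(\cE^l)^{[w^i]}$, the numbers $X_{w^i}$,
and all the weights of that generation. Below, $C$ is finite and $\cG$-measurable.

Fix a line $\ell'=(a',y')$. The slopes of the lines $\ell'^{[w^i]}$ and the number
$\Delta_{\ell'}(w^1)$ are $\cG$-measurable. Up to a $\cG$-measurable term, the
difference $\Delta_{\ell'}(w^{i+1})-\Delta_{\ell'}(w^i)$ equals
$W_{g^i}Z_{g^i}-a'L_{g^i}X_{g^i}$. These $N-1$ differences are conditionally
independent. By Lemma~\ref{l:law}(c), the intercepts of
$\ell'^{[w^2]},\dots,\ell'^{[w^N]}$ have a joint conditional density bounded by $C$,
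uniformly in $\ell'$.

Take an $r$-net of $[-l,l]^2$ with at most $Cr^{-2}$ elements. On $\mathsf E$, some
$\ell'$ in the net satisfies
$\operatorname{dist}(\ell'^{[w^i]},(\cE^l)^{[w^i]})\le Cr$ for all $i$. By
\eqref{e:nbhd} applied to each $F^{[w^i]}$,
\[
\PP(\mathsf E\mid\cG)\le Cr^{-2}r^{(N-1)\eta}\quad\text{for all small }r.
\]
Letting $r\to0$ proves (b). \qed

\section{Proof of Lemmas \ref{l:law} and \ref{l:V}}\label{s:lem}

\subsection{Proof of Lemma \ref{l:law}}
Steps 1 and 2 follow the method of Liu \cite{Liu}. It was used in \cite{Jin} to
show that $Z$ has a bounded density, and in \cite{Jin2} for a pair of cascades. We
also need positivity, and decay that is uniform in $a$.

Put $\mu=\min_j(|W_j|\wedge L_j)$. By (H2), $\varepsilon(t)=\PP(\mu<t^{-1/4})$
decays faster than any power of $t$.

\smallskip\noindent\textbf{Step 1: moments.}
Let $\Psi:[1,\infty)\to[0,1]$ be non-increasing, with limit less than $1$, and
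suppose that
\begin{equation}\label{e:rec}
\Psi(t)\le\Psi(t^{3/4})^2+\varepsilon(t).
\end{equation}
We claim that $\Psi$ decays faster than any power. By \eqref{e:rec}, its limit is
$0$. Choose $T\ge4$ with $\Psi(T^{3/4})\le1/4$ and $\varepsilon(t)\le1/(2t)$ for
$t\ge T$. Define $\alpha\in(0,1]$ by $T^{-\alpha}=1/4$. Then $\Psi(t)\le t^{-\alpha}$
on $[T^{3/4},T]$. Since $t^{-3\alpha/2}+1/(2t)\le t^{-\alpha}$ for $t\ge T$,
\eqref{e:rec} propagates this bound to all larger $t$. Each further use of
\eqref{e:rec} multiplies the exponent of decay by $3/2$, which proves the claim.

Since $O\ge\mu\max(O_0,O_1)$ and $\E O\ge\E Z=1$, the claim applies to
$\Psi(t)=\PP(O\le1/t)$. It applies to $X$ in the same way. So all negative moments
are finite. The positive moments come from Proposition~\ref{p:conv}; note that
$\tau(s)>0$ with $s>2$ implies $\tau(2)>0$, by concavity. This proves (a).

\smallskip\noindent\textbf{Step 2: Fourier decay.}
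Let $\mathbf Y=Z$ and $\Lambda_u=W_u$, or let $\mathbf Y=(Z,X)$ and
$\Lambda_u=\operatorname{diag}(W_u,L_u)$. In both cases
$\mathbf Y=\sum_j\Lambda_j\mathbf Y_j$, so the characteristic function $\phi$ of
$\mathbf Y$ satisfies
\begin{equation}\label{e:phi}
|\phi(\zeta)|\le\E\prod_j|\phi(\Lambda_j\zeta)|.
\end{equation}
Assume that no non-zero linear form of $\mathbf Y$ is a.s.\ constant. We show that
$\phi$ decays faster than any power. We use the maximum norm.

Put $\zeta_n=\Lambda_{0^n}\zeta$. By \eqref{e:phi}, $|\phi(\zeta_n)|$ is a bounded
submartingale. Since $\E\log|W_0|<0$ and $\E\log L_0<0$, we have $\zeta_n\to0$ a.s.
The set $\{|\phi|=1\}$ is a closed subgroup. If it contained some $\zeta\neq0$, it
would a.s.\ contain all the $\zeta_n$. It would then be non-discrete and would
contain a line, contrary to our assumption. So $|\phi|<1$ away from $0$.

Let $|\zeta|>1$, and let $\mathsf n$ be the first $n$ with $|\zeta_n|\le1$. The
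logarithm of the modulus of each non-zero coordinate of $\zeta_n$ is a random walk
with negative drift. Its expected number of visits to a unit interval is therefore
bounded, uniformly in the interval and the starting point. If
$|\zeta_{\mathsf n}|<\gamma$, some coordinate has jumped from modulus above $1$ to
modulus below $\gamma$. Hence
\[
\PP(|\zeta_{\mathsf n}|<\gamma)\le C\sum_{i\ge0}\PP(\mu<\gamma e^{-i})\le\tfrac12
\]
for a small $\gamma$ that does not depend on $\zeta$. Optional stopping gives
\[
\sup_{|\zeta|>1}|\phi(\zeta)|\le\tfrac12+\tfrac12\max_{\gamma\le|\zeta|\le1}|\phi(\zeta)|<1.
\]
By \eqref{e:phi}, the function $\Psi(t)=\sup_{|\zeta|\ge t}|\phi(\zeta)|$ satisfies
\eqref{e:rec}, and Step 1 applies.

\smallskip\noindent\textbf{Step 3: positivity.}
If $Z$ were constant it would equal $1$, and then $\sum_jW_j=1$ a.s. So by (H3) and
Step 2, $Z$ has a continuous density $f$. It is positive on some interval
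$(c-r,c+r)$.

Given the marks of the words of length less than $n$, the variable
$Z=\sum_{u\in\A^n}W_uZ_u$ has a continuous density $g_n$. This density is positive
at every $z$ with $|z-c\sum_uW_u|<r\sum_u|W_u|$. Fix $z\in\R$. Since $\sum_uW_u$ is
a conditional expectation of $Z$,
\[
\E\Big(r\sum_u|W_u|-\Big|z-c\sum_uW_u\Big|\Big)
\ge r\Big(\E\sum_j|W_j|\Big)^n-|z|-|c|\,\E|Z|.
\]
By (H4) this is positive for large $n$, and then $\E g_n(z)>0$. We have $f=\E g_n$
almost everywhere, so $f\ge\E g_n$ everywhere by continuity and Fatou's lemma. This
proves (b).

\smallskip\noindent\textbf{Step 4: uniformity in the slope.}
If $X=1$ a.s., put $s_a=1$. Otherwise put $s_a=1\vee|a|$. In the second case Step 2
applies to $(Z,X)$, because $X$ is positive and non-constant while $Z$ has support
$\R$. In both cases, the variables $Y_a=(Z-a(X-1))/s_a$ satisfy, uniformly in $a$,
\[
|\E e^{itY_a}|\le C_k(1+|t|)^{-k}\ \text{ for all }k,\qquad\E|Y_a|^p\le C.
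\]
So they have uniformly bounded continuous densities $\tilde f_a$.

Let $\psi$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]$.
For $|z|\ge1$ put $S=|z|^{(p-1)/2}$. By Fourier inversion, $\tilde f_a(z)$ differs
from $\E[S\psi(S(z-Y_a))]$ by at most $C_kS^{-k}$, for every $k$. Splitting
according to whether $|Y_a|>|z|/2$, we bound the modulus of this expectation by
$CS(|z|^{-p}+(S|z|)^{-2})$. Hence $\tilde f_a(z)\le C(1+|z|)^{-(p+1)/2}$, that is,
\[
f_a(z)\le G_a(z):=\frac C{s_a}\Big(1+\frac{|z+a|}{s_a}\Big)^{-(p+1)/2}.
\]
The function $G_a$ is unimodal, and its maximum and its integral are bounded
uniformly in $a$. Finally,
$\int\sup_{|s|\le T}G_a(z+s)\,dz=\int G_a+2T\max G_a$. This proves (c). \qed

\subsection{Proof of Lemma \ref{l:V}}
Write $V=V_\varnothing$. Bounding the supremum by a sum gives
\[
\E V^p\le\E(O\vee1)^p\sum_{k\ge0}\Big(\theta^p\,\E\sum_j|W_j|^p\Big)^k<\infty.
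\]
Since $O_v\le\sum_i|W_i(v)|O_{vi}$, we have
\begin{equation}\label{e:V}
V_v\le1+\theta\sum_i|W_i(v)|V_{vi}.
\end{equation}
Put
\[
\Gamma(v,i)=\theta|W_i(v)|+\frac1R\Big(1+\theta\sum_{i'\ne i}|W_{i'}(v)|V_{vi'}\Big).
\]
By dominated convergence, we can fix $R\ge1$ such that
$\varrho:=\sum_i\E\,\Gamma(v,i)^p<1$.

Fix $w\in\A^n$. Put $U_j=V_{w|_j}\vee R$ and $\Gamma_j=\Gamma(w|_j,w_{j+1})$. If
$V_{w|_j}>R$, then \eqref{e:V} gives $U_j\le\Gamma_jU_{j+1}$. Otherwise
$U_j=R\le U_{j+1}$. So on the event that $\{j<n:V_{w|_j}>R\}$ equals a given set
$S$,
\[
1\le U_0\le U_n\prod_{j\in S}\Gamma_j.
\]
The variables $\Gamma_0,\dots,\Gamma_{n-1},U_n$ depend on disjoint sets of marks, so
they are independent. Apply Markov's inequality with exponent $p$, and sum over $w$.
The probability that this event occurs for some $w\in\A^n$ is at most
$\E(V\vee R)^p\,\varrho^{\#S}\,b^{n-\#S}$.

Summing over $S$, the conclusion of the lemma fails at generation $n$ with
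probability at most
\[
\E(V\vee R)^p\,\varrho^{(1-\kappa)n}\,b^{\kappa n}\sum_{i\le\kappa n}\binom ni.
\]
For small $\kappa$ this decays exponentially, and the Borel--Cantelli lemma
completes the proof. \qed

\end{document}
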